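\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ev}{\mathsf{Even}}
\newcommand{\Od}{\mathsf{Odd}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
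\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\pto}{\xrightarrow{\ \P\ }}

\begin{document}

\title[Surface tension and mixing in a percolated hypercube]{Surface tension and the mixing time of independent sets in a percolated hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random independent set in the percolated hypercube $Q_{d,p}$ lies almost entirely on one side of the bipartition. Local sampling algorithms are slow because they must build an interface between these two phases. We compute the cost of such an interface, with its sharp constant, for the hard-core model at every fixed fugacity and every $p\gg(\log d)^2/d$.

Our main result determines the logarithm of the mixing time of Glauber dynamics up to a factor $1+o(1)$. For uniformly random independent sets, the mixing time is $2^{(1+o(1))2^d/\sqrt{2\pi d}}$ when $p\ge 3.09/\sqrt d$ and $(4/3)^{(1+o(1))p2^d/3}$ when $p\le 2.64/\sqrt d$, and a third explicit formula connects the two. To our knowledge this is new even for $p=1$. We also prove a quenched large deviation principle for the imbalance between the two sides, whose rate function interpolates between the Gaussian isoperimetric profile and the Takagi function. Finally, we locate a sharp threshold, near $p=3.845/\sqrt d$, below which a balanced independent set separates its two phases along a single coordinate. The main tool is an asymptotically sharp isoperimetric inequality that trades edge boundary against vertex boundary.
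\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A set of vertices in a finite graph $G$ is \emph{independent} if it spans no edge. The \emph{hard-core model} with fugacity $\lambda>0$ is the measure
\[
\mu[I]=\frac{\lambda^{|I|}}{Z(G)}
\]
on independent sets, where $Z(G)$ is the partition function. When $\lambda=1$ this measure is uniform and $Z(G)$ counts independent sets.

Let $Q_d$ be the nearest-neighbor graph on $\{0,1\}^d$. Its two sides $\Ev$ and $\Od$ each have $N=2^{d-1}$ vertices. We take $G=Q_{d,p}$, the subgraph that keeps each edge independently with probability $p$, and write $Z=Z(G)$. Unless $p$ is very small, $\mu$ is close to a mixture of two phases. In each phase one side is nearly empty, and the other is occupied with density about $q=\lambda/(1+\lambda)$.

The standard sampler for $\mu$ is \emph{Glauber dynamics}. A step picks a uniform vertex, removes it from the current set, and inserts it with probability $q$ if none of its neighbors in $G$ is occupied. We write $\tmix$ for its worst-case mixing time at total variation distance $1/4$. To pass from one phase to the other, the chain has to visit configurations in which the two coexist. This article determines how unlikely those configurations are and how long the passage takes.

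\subsection{Background}

The phases themselves are well understood. Korshunov and Sapozhenko \cite{KoSa} showed that $Q_d$ has $(2\sqrt e+o(1))2^N$ independent sets. Sapozhenko's container method \cite{Sap} and the cluster expansion of Jenssen and Perkins \cite{JP} describe their defects in detail. Kronenberg and Spinka \cite{KS} added percolation and expanded the moments of $Z$ for $p\ge Cd^{-1/3}\log d$. Geisler, Kang, Sarantis and Wdowinski \cite{GKSW1} extended the expansion of $\E Z$ to $p\ge Cd^{-1/2}\log^{3/2}d$.

The quenched model was analyzed by Basu Roy Chowdhury, Ganguly and Winstein, first for $p\ge2/3$ \cite{BGW1} and then for $p>0.465$ \cite{BGW2}. The latter article is our starting point. It approximates $Z$ in probability, gives a sampler whose first step chooses a phase, and finds no qualitative change at $p=1/2$. This leads to two questions. What does it cost to sample by local moves, which cannot choose a phase in advance? And at which values of $p$ does the large-scale geometry change?

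For the first question, the known results are lower bounds on $\tmix$. Galvin and Tetali \cite{GT} proved exponentially slow mixing on $Q_d$, using as a bottleneck the \emph{balanced} sets, which have equally many even and odd vertices. Park \cite{Park} showed that $Q_d$ has $2^{N-\Theta(N/\sqrt d)}$ balanced independent sets, so that $\log\tmix=\Omega(N/\sqrt d)$ when $\lambda=p=1$. Smaller fugacities were reached in \cite{JMP}, and Hadas and Peled \cite{HP} obtained a bottleneck on $Q_d$ for all $\lambda\ge C(\log d)/d$. For $p<1$ the closest result concerns the annealed model, an antiferromagnetic Ising model on $Q_d$. At fixed $\lambda$, \cite{GKSW2} gives it the bound $\log\tmix=\Omega(p^2N/(\sqrt d\log d))$ for $p\ge Cd^{-1/2}\log^{3/2}d$.

Sharp results are known in other limits. For the planar Ising model with free boundary, the exponential rate of the relaxation time is a surface tension \cite{CGMS}. On a fixed hypercube with temperature tending to zero, the energy barrier is given by vertex isoperimetry for hard-core dynamics \cite{HNT} and by edge isoperimetry for Ising dynamics \cite{Jov}. At fixed $\lambda$ as $d\to\infty$, one must also control entropy and disorder, and we will see that the two kinds of isoperimetry compete.

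\subsection{Results}

Throughout, $\lambda>0$ is fixed, $d\to\infty$, and $p=p_d\in(0,1]$ satisfies
\begin{equation}\label{eq:range}
\frac{pd}{\log^2d}\longrightarrow\infty .
\end{equation}
Some such condition is needed. At $p=1/(2d)$ all components of $G$ have size $O(d)$ with high probability, and then $\log\tmix=O(d)$. We set
\[
\kappa=\log\frac{(1+\lambda)^2}{1+2\lambda},\qquad \ell=\log(1+\lambda),\qquad
a=\kappa p,\qquad b=\frac{2\ell}{\sqrt d},\qquad s=\min\{a,b\}.
\]
The numbers $a$ and $b$ are the surface tensions of two kinds of interface. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and let $\pto$ denote convergence in probability.

\begin{theorem}\label{thm:mix}
Under \eqref{eq:range}, Glauber dynamics on $Q_{d,p}$ satisfies
\[
\frac{\log\tmix}{N\,\Gamma(a,b)}\pto1,\qquad\text{where}\qquad
\Gamma(a,b)=\min\left\{\frac{2a}{3},\ \frac{a\,\Phi(a/b)+b\,\varphi(a/b)}{2},\ \frac{b}{\sqrt{2\pi}}\right\}.
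\]
\end{theorem}

The three terms correspond to three ways in which a new phase can invade the cube. It can spread through subcubes in lexicographic order. It can grow a Hamming ball in one half of the cube and then in the other half. Or it can grow a single Hamming ball. The minimum passes from the first term to the second at $a/b\approx0.549$, and to the third at $a/b\approx0.640$. For $\lambda=1$ these points are $p\approx2.646/\sqrt d$ and $p\approx3.084/\sqrt d$. Above the second one, percolation has no effect on $\log\tmix$ to leading order.

For a vertex set $X$, write
\[
M(X)=\sum_{v\in X}(-1)^{|v|}=|X\cap\Ev|-|X\cap\Od|,\qquad M_i(X)=\sum_{v\in X}(-1)^{|v|+v_i}\quad(1\le i\le d),
\]
where $|v|$ is the Hamming weight. The two phases have $M\approx\pm qN$. Our next result gives the probability of every intermediate value. It involves the Takagi function and the Gaussian isoperimetric profile,
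\[
T(x)=\sum_{k\ge0}2^{-k}\dist(2^kx,\mathbb Z),\qquad U(x)=\varphi(\Phi^{-1}(x)),\qquad x\in[0,1],
\]
with $U(0)=U(1)=0$. For $0\le x\le y\le1$ and $\theta,\alpha\in[0,1]$, define
\begin{align*}
F_{a,b}(x,y,\theta)&=a\big[(1-\theta)T(x)+\theta T(y)\big]+b\,(y-x)\,U(\theta),\\
J_{a,b}(\alpha)&=\min\big\{F_{a,b}(x,y,\theta):(1-\theta)x+\theta y=\alpha\big\}.
\end{align*}

\begin{theorem}\label{thm:ldp}
Under \eqref{eq:range},
\[
\frac1s\ \max_{k\in\mathbb Z,\ |k|\le qN}\left|\frac1N\log\mu[M=k]+J_{a,b}\Big(\frac12+\frac{k}{2qN}\Big)\right|\pto0 .
\]
Moreover, $J_{a,b}(1/2)=\min\{a/2,\ b/\sqrt{2\pi}\}$.
\end{theorem}

The rate function is asymptotically $bU$ when $p\sqrt d\to\infty$, and $aT$ when $p\sqrt d\to0$. We will also see that $\log Z=\ell N+O(N/d)$ with high probability. Hence the logarithm of the number of balanced independent sets in $Q_{d,p}$ is, with high probability,
\[
N\log2-(1+o(1))\,N\min\left\{\frac p2\log\frac43,\ \sqrt{\frac{2}{\pi d}}\,\log2\right\}.
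\]
Comparing the two theorems shows that the balanced sets give the true bottleneck exactly when $a/b\ge\sqrt{2/\pi}$. At the same threshold, their geometry changes abruptly.

\begin{theorem}\label{thm:shape}
Assume \eqref{eq:range}, and let $I$ be drawn from $\mu$ conditioned on $M(I)=0$. Then, over the joint randomness of $G$ and $I$,
\[
\max_{i\le d}\frac{|M_i(I)|}{qN}\pto
\begin{cases}
1&\text{if }\limsup a/b<\sqrt{2/\pi},\\
0&\text{if }\liminf a/b>\sqrt{2/\pi}.
\end{cases}
\]
\end{theorem}

Below the threshold, a single coordinate splits the cube into an even half and an odd half. Above it, the phase is asymptotically uncorrelated with every coordinate. For $\lambda=1$ the threshold is $p\approx3.845/\sqrt d$.

\subsection{Future directions}

We expect these formulas to hold whenever $pd\to\infty$, but our containers lose the factor $\log^2d$ in \eqref{eq:range}. Above the threshold of Theorem \ref{thm:shape}, a Hamming sphere is an optimal interface, but we do not prove that a typical interface is close to one. It would also be natural to let $\lambda\to0$. Comparing $a$ with $b$ then suggests the same transitions on the unpercolated cube, at $\lambda$ of order $d^{-1/2}$.

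\section{Idea and proof of main results}\label{sec:idea}

We state five propositions and deduce Theorems \ref{thm:mix} and \ref{thm:ldp} from them. The phrase \emph{with high probability} refers to the percolation. Error terms are deterministic and uniform over the sets under discussion. They may depend on $\lambda$, on the sequence $p_d$, and on parameters declared to be fixed. Note that $s\gg1/d$ and $s=O(\min\{p,d^{-1/2}\})$.

Let $\trel$ be the inverse spectral gap. The transition matrix is an average of orthogonal projections, so its spectrum is nonnegative. Also $\min_I\mu[I]\ge e^{-O(N)}$. The standard bounds in \cite[Chapter 12]{LP} therefore give
\begin{equation}\label{eq:relmix}
\log\tmix=\log\trel+O(d).
\end{equation}

\subsection{Two kinds of interface}

Write $\nu(X)=|X|/N$. For $A\subseteq\Ev$ and $B\subseteq\Od$, let $N\se(A,B)$ be the number of edges of the \emph{unpercolated} cube between $A$ and $B$, and let $\gamma(A,B)=1-\nu(A)-\nu(B)$. Counting the edges that meet $A\cup B$ gives
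\begin{equation}\label{eq:gammalow}
\gamma(A,B)\ge-\se(A,B)/d .
\end{equation}

Think of $A$ and $B$ as the territories of the two phases, and compare $Z(G[A\cup B])$ with $(1+\lambda)^N$. Each missing vertex costs a factor $e^{-\ell}$. Each surviving edge between $A$ and $B$ costs a factor $e^{-\kappa}$, provided these edges are disjoint. This suggests the cost $N(a\se+\ell\gamma)$. An interface along one coordinate has $\se=1/2$ and $\gamma=0$. An interface along the middle Hamming sphere has $\se=0$ and $\ell\gamma\approx b/\sqrt{2\pi}$.

The linear cost $a\se$ is wrong at vertices that meet many surviving edges. We collect such vertices in an exceptional set $W$. For a triple $(A,B,W)$ we abbreviate
\[
\gamma=\gamma(A,B),\qquad\se=\se(A,B),\qquad\se'=\se(A\setminus W,B\setminus W).
\]

\begin{proposition}\label{prop:containers}
Fix $\eps>0$. There is a deterministic family $\cC$ of at most $e^{o(sN)}$ triples $(A,B,W)$ with the following property.
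\begin{enumerate}[(a)]
\item For each triple, $Q_d[A\cup B]$ has maximum degree $o(d)$, and
\[
\se=o(ds),\qquad\se'=O(1),\qquad\nu(W)=O(s),\qquad-o(s)\le\gamma\le O(s).
\]
\end{enumerate}
With high probability, $1\le Z/(1+\lambda)^N\le e^{2N/d}$, and there are a family $\cT$ of independent sets and a map $I\mapsto(A_I,B_I,W_I)$ from $\cT$ to $\cC$ such that:
\begin{enumerate}[(a),start=2]
\item $\mu[\cT^c]\le e^{-(1-o(1))sN}$, and the preimage of each triple has measure at most $e^{-N(a\se'+\ell\gamma-\eps s)}$;
\item $M(I)=qM(A_I\cup B_I)+o(N)$ for $I\in\cT$, and likewise for every $M_i$;
\item $\nu(A_I\triangle A_{I'})=o(1)$ whenever $I,I'\in\cT$ differ in one vertex.
\end{enumerate}
\end{proposition}

\subsection{Main step: an isoperimetric inequality}

We next bound $a\se'+\ell\gamma$ from below. After symmetrization, it turns out that edges between $A$ and $B$ are useful in only a few directions. In all other directions the phases must be separated by vertices.

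Put $K=\lceil3\log_2d\rceil$ and $n=2^K$. A \emph{profile} is a function $g:\{0,1\}^K\to[0,1]$. It records the fraction of each of $n$ subcubes that is in the even phase. Its mean $\bar g$ and norm $\|g\|_1$ are taken with respect to the uniform probability measure. Define
\[
\cE(g)=\frac1n\sum_{zz'\in E(Q_K)}|g(z)-g(z')|,\qquad\cV(g)=\frac1n\sum_zU(g(z)),\qquad\cF_{a,b}=a\cE+b\cV .
\]

\begin{proposition}\label{prop:iso}
There is a map $A\mapsto g_A$ from subsets of $\Ev$ to profiles, with $\bar g_A=\nu(A)$ and $\|g_A-g_{\tilde A}\|_1\le\nu(A\triangle\tilde A)$, for which the following holds. Fix $L>0$ and a sequence $\delta=\delta_d\to0$. If a triple $(A,B,W)$ satisfies
\[
\se\le\delta\sqrt d,\qquad\se'\le L,\qquad\nu(W)\le L/\sqrt d,\qquad\gamma\le L/\sqrt d,
\]
then
\[
\cE(g_A)\le\se'+o(1)\qquad\text{and}\qquad2\cV(g_A)\le\sqrt d\,\gamma+o(1).
\]
\end{proposition}

Inequalities that mix edge and vertex boundaries were studied by Kahn and Park \cite{KP}. Their conjecture on bisections of the cube was proved by Durcik, Ivanisvili, Roos and Xie \cite{DIRX}. Those results identify the half-cube as optimal when vertices are expensive enough. We need the optimum at every volume and every ratio of the two prices. We also need the Lipschitz property of $A\mapsto g_A$, which turns a trajectory of the dynamics into a path of profiles.

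\subsection{The variational problem and matching constructions}

\begin{proposition}\label{prop:var}
The following hold for all $a,b>0$ and all $K$, with $s=\min\{a,b\}$.
\begin{enumerate}[(a)]
\item $\cF_{a,b}(g)\ge J_{a,b}(\alpha)-bU(|\alpha-\bar g|)$ for every profile $g$ and every $\alpha\in[0,1]$.
\item If profiles $g_0\equiv0,g_1,\dots,g_t\equiv1$ satisfy $\|g_j-g_{j+1}\|_1\le\eta\le1/2$ for all $j$, then $\max_j\cF_{a,b}(g_j)\ge\Gamma(a,b)-bU(\eta)$.
\item $2\cE(g)+\sqrt{2\pi}\,\cV(g)\ge4\bar g(1-\bar g)$ for every profile $g$, and $J_{a,b}(1/2)=\min\{a/2,b/\sqrt{2\pi}\}$.
\item $J_{a,b}\le2s/3$ and $s/3\le\Gamma(a,b)\le2s/3$. For $\Lambda\ge2$, put $a'=\min\{a,\Lambda s\}$ and $b'=\min\{b,\Lambda s\}$. Then $\Gamma(a',b')=\Gamma(a,b)$ and $J_{a',b'}\ge J_{a,b}-\eps_\Lambda s$, where $\eps_\Lambda$ depends only on $\Lambda$ and tends to $0$ as $\Lambda\to\infty$. Also $J_{a,b}\ge aT-\eps_\Lambda s$ if $b\ge\Lambda a$.
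\end{enumerate}
\end{proposition}

The bounds in the opposite direction come from explicit interfaces. For the relaxation time, we sweep such an interface across an arbitrary initial configuration.

\begin{proposition}\label{prop:lower}
Fix $\eps>0$. With high probability, $\mu[M=k]\ge e^{-N(J_{a,b}(\alpha)+\eps s)}$ for all integers $|k|\le qN$, where $\alpha=\frac12+\frac k{2qN}$.
\end{proposition}

\begin{proposition}\label{prop:paths}
Fix $\eps>0$. With high probability, $\trel\le e^{N(\Gamma(a,b)+\eps s)}$.
\end{proposition}

\subsection{Proof of the first two theorems}

Fix $\eps\in(0,1/20)$, and fix $\Lambda\ge2$ with $\eps_\Lambda\le\eps$. Work on the event of Proposition \ref{prop:containers}. Write $\cF'=\cF_{a',b'}$ and $g_I=g_{A_I}$. Proposition \ref{prop:iso} applies to every triple in $\cC$. Since $\ell=b\sqrt d/2$, $\gamma\ge-o(s)$ and $a',b'=O(s)$, it gives
\[
a\se'+\ell\gamma\ \ge\ a'\se'+\tfrac12b'\sqrt d\,\max\{\gamma,0\}-o(s)\ \ge\ \cF'(g_A)-o(s).
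\]
Summing Proposition \ref{prop:containers}(b) over $\cC$, we get for large $d$ and all $t\le2s/3$
\begin{equation}\label{eq:master}
\mu\big[I\notin\cT\ \text{ or }\ \cF'(g_I)\ge t\big]\le e^{-N(t-2\eps s)}.
\end{equation}
Also, Proposition \ref{prop:containers}(c) and $\gamma=o(1)$ give
\begin{equation}\label{eq:mean}
\bar g_I=\frac12+\frac{M(I)}{2qN}+o(1),\qquad I\in\cT .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
Let $\alpha=\frac12+\frac k{2qN}$. If $I\in\cT$ and $M(I)=k$, then \eqref{eq:mean} and Proposition \ref{prop:var}(a),(d) show that $\cF'(g_I)\ge J_{a,b}(\alpha)-2\eps s$ for large $d$. So \eqref{eq:master} gives $\mu[M=k]\le e^{-N(J_{a,b}(\alpha)-4\eps s)}$. Proposition \ref{prop:lower} gives the lower bound, and $\eps$ is arbitrary. The value at $1/2$ is in Proposition \ref{prop:var}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
Write $\Gamma=\Gamma(a,b)$. By \eqref{eq:relmix} and Proposition \ref{prop:paths}, it remains to bound $\trel$ from below. Let
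\[
\cS=\{I\in\cT:\cF'(g_I)<\Gamma-\eps s\},\qquad\text{so that}\qquad\mu[\cS^c]\le e^{-N(\Gamma-3\eps s)} .
\]
Call $I$ \emph{purely odd} if $I\subseteq\Od$ and $\big||I|-qN\big|\le N^{2/3}$, and define \emph{purely even} in the same way. By the bound on $Z$, each of these classes has measure at least $\frac12e^{-2N/d}$. Let $\cS_0$ consist of the sets that can be joined to a purely odd set by a path of single-vertex changes lying entirely in $\cS$.

No purely even set belongs to $\cS_0$. Otherwise, Proposition \ref{prop:containers}(d) and \eqref{eq:mean} would give a sequence of profiles with steps $o(1)$, beginning within $o(1)$ of $0$ and ending within $o(1)$ of $1$, along which $\cF'<\Gamma-\eps s$. Adding the profiles $0$ and $1$ at the two ends would contradict Proposition \ref{prop:var}(b),(d).

Thus $\cS_0$ and its complement both have measure at least $\frac13e^{-2N/d}$. Every transition out of $\cS_0$ lands in $\cS^c$, so the Dirichlet form of $\mathbf 1_{\cS_0}$ is at most $\mu[\cS^c]$. Therefore
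\[
\trel\ge\frac{\mu[\cS_0]\,\mu[\cS_0^c]}{\mu[\cS^c]}\ge e^{N(\Gamma-4\eps s)} .
\]
Since $\Gamma\ge s/3$ and $\eps$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Organization of the article}

Sections \ref{sec:containers}, \ref{sec:iso} and \ref{sec:var} prove Propositions \ref{prop:containers}, \ref{prop:iso} and \ref{prop:var}. Section \ref{sec:construct} proves Propositions \ref{prop:lower} and \ref{prop:paths}, and Section \ref{sec:shape} proves Theorem \ref{thm:shape}. Two appendices contain the calculations with $U$ and $T$.

\section{Container decomposition}\label{sec:containers}

We build the containers in the unpercolated cube. This lets us use the full degree $d$ in place of $pd$, and it permits a union bound over containers when the percolation is revealed.

\subsection{An annealed bound}

For a vertex set $I$, let $D_I(v)$ be the number of $Q_d$-neighbors of $v$ in $I$, and let $e(I)$ be the number of edges of $Q_d$ inside $I$. Choose $c_0=c_0(\lambda)>0$ so that $\sum_{j\le c_0d}\binom dj\lambda^j\le e^{qd/6}$ for large $d$. Define the \emph{roughness}
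\[
\sR(I)=p\,e(I)+\sum_{v\in Q_d}h(D_I(v)),\qquad h(j)=\min\{pj,1\}\,\mathbf 1_{\{j\le c_0d\}}.
\]
The next lemma is a version of the comparison with $K_{d,d}$ that goes back to Kahn \cite{Kahn} and is also used in \cite{KS}.

\begin{lemma}\label{lem:annealed}
For large $d$, summing over the independent sets of $G$,
\[
\E\sum_I\lambda^{|I|}e^{q\sR(I)/12}\le(1+\lambda)^N5^{N/d}.
\]
\end{lemma}

\begin{proof}
A given set $I$ is independent with probability at most $e^{-pe(I)}$. Split the sum defining $\sR$ into its even and odd parts and use $e^{x+y}\le\frac12(e^{2x}+e^{2y})$. By symmetry between the sides, the expectation is at most
\[
\sum_{I\subseteq Q_d}\lambda^{|I|}e^{-pe(I)/2}\prod_{v\in\Od}e^{qh(D_I(v))/6}=(1+\lambda)^N\,\E\prod_{v\in\Od}f(D_X(v)).
\]
Here $X$ contains each even vertex independently with probability $q$, and $f(j)=(1+\lambda e^{-pj/2})e^{qh(j)/6}$. Each even vertex affects exactly $d$ factors. Finner's generalized H\"older inequality \cite{Fin} therefore bounds the last expectation by the product of the $L^d$ norms of the factors, which is
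\[
\Bigg(\sum_{j=0}^d\binom dj\lambda^j\Big(\frac{f(j)}{1+\lambda}\Big)^d\Bigg)^{N/d}.
\]
Since $1-e^{-x/2}\ge\frac13\min\{x,1\}$, we have $f(j)\le(1+\lambda)e^{-qh(j)/6}$ for $j\le c_0d$. The terms with $j\le\min\{1/p,c_0d\}$ thus sum to at most $(1+\lambda e^{-qpd/6})^d\le2$. Those with $1/p<j\le c_0d$ sum to at most $1$, by the choice of $c_0$. The remaining terms sum to at most $(1+\lambda e^{-c_0pd/2})^d\le2$.
\end{proof}

By Markov's inequality, the sum in the lemma is at most $(1+\lambda)^Ne^{2N/d}$ with high probability. Subsets of $\Ev$ give $Z\ge(1+\lambda)^N$. This proves the bounds on $Z$ in Proposition \ref{prop:containers}, and on the same event
\begin{equation}\label{eq:rough}
\mu[\sR(I)>36sN/q]\le e^{-2sN}.
\end{equation}

\subsection{Constructing the containers}

Set
\[
\omega=\Big(\frac{sd}{\log^2d}\Big)^{1/3}\to\infty,\qquad\rho=\frac{\omega^2\log d}{d}=\frac{s}{\omega\log d},\qquad\psi=\frac d\omega .
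\]
For large $d$ we have $1/\psi\le\rho\le p$ and $s/(\rho\psi)=\rho$. Given a vertex set $S$, let $C_0(S)$ be the set of vertices with no $Q_d$-neighbor in $S$. Let $C(S)$ be the set of vertices of $C_0(S)$ with at most $\psi$ neighbors in $C_0(S)$. Then $Q_d[C(S)]$ has maximum degree at most $\psi$. Describing a set through a sparse random sample is an idea of Sapozhenko \cite{Sap}, and a related sparse exposure appears in \cite{HP}.

\begin{lemma}\label{lem:fingerprint}
There is $r=\Theta(\rho N)$ such that, for every $I$ with $\sR(I)\le36sN/q$, some set $S$ satisfies $|S|+|I\setminus C(S)|\le r$.
\end{lemma}

\begin{proof}
Let $S$ contain each vertex of $I$ independently with probability $\rho$. Then $\E|S|\le2\rho N$. Since $s=O(p)$, also $\E|I\setminus C_0(S)|\le2\rho\,e(I)=O(\rho N)$. The number of vertices of $I$ with more than $\psi$ neighbors in $C_0(S)$ is at most $\psi^{-1}\sum_{v\in C_0(S)}D_I(v)$. Its expectation is at most $\psi^{-1}\sum_vD_I(v)e^{-\rho D_I(v)}$.

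For $j\le c_0d$ we have $je^{-\rho j}\le\min\{j,1/\rho\}\le h(j)/\rho$. For $c_0d<j\le d$ we have $je^{-\rho j}\le1$. So this last expectation is at most $(\sR(I)/\rho+2N)/\psi=O(\rho N)$. Some outcome of $S$ does at least as well as the sum of the three expectations.
\end{proof}

A \emph{container} is a set $C(S)$ with $|S|\le r$. The number of vertex sets of size at most $2r+1$ is $e^{O(r\log d)}=e^{o(sN)}$, and the same bound holds for their total $\lambda$-weight. So there are at most $e^{o(sN)}$ containers. Moreover, for any vertex set $C$ and any family $\mathcal A$ of its subsets,
\begin{equation}\label{eq:inside}
\mu\big[|I\setminus C|\le2r+1,\ I\cap C\in\mathcal A\big]\le e^{o(sN)}(1+\lambda)^{-N}\sum_{X\in\mathcal A}\lambda^{|X|}.
\end{equation}

\subsection{The quenched cost of a container}

\begin{proof}[Proof of Proposition \ref{prop:containers}]
Fix $\delta\in(0,1/10)$, to be chosen in terms of $\eps$. Write a container as $C=A\cup B$ with $A\subseteq\Ev$ and $B\subseteq\Od$. Let $k=\lceil\delta/p\rceil$, and choose an edge-maximal subgraph $H$ of $Q_d[C]$ with maximum degree at most $k$. Let $W$ be the set of vertices of degree $k$ in $H$, and put $u=p|E(H)|/N$. Every edge of $Q_d[C]$ outside $H$ meets $W$. Hence
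\begin{equation}\label{eq:u}
p\,\se'\le u,\qquad\nu(W)\le2u/\delta,\qquad\se\le u/p+2\psi u/\delta=o(d)\,u .
\end{equation}

We claim that with high probability, for every container, $G[C]$ has a matching of size at least $((1-3\delta)u-\delta s)N$. We may assume $u\ge\delta s$. Go through the edges of $H$ in a fixed order. Skip an edge if it meets one already selected. Otherwise test whether it belongs to $G$, and select it if it does. Each selection causes at most $2(k-1)\le2\delta/p$ skips. So if fewer than $(1-3\delta)uN$ edges are selected, then at least $\lceil(1-2\delta)uN/p\rceil$ tests are made, and that many initial tests yield fewer than $(1-3\delta)uN$ successes. The tests are independent Bernoulli$(p)$ trials. By Chernoff's bound this event has probability at most $e^{-\delta^2uN/2}\le e^{-\delta^3sN/2}$. A union bound over containers proves the claim.

A graph on $C$ that contains a matching of size $j$ has partition function at most $(1+\lambda)^{|C|}e^{-\kappa j}$. By \eqref{eq:inside},
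\begin{equation}\label{eq:contcost}
\mu[|I\setminus C|\le r]\le e^{-N(c(C)-o(s))},\qquad c(C)=\ell\gamma+\kappa(1-3\delta)u-\kappa\delta s .
\end{equation}
Let $\cC$ consist of the triples $(A,B,W)$ coming from containers with $c(C)\le s$, and call these containers \emph{cheap}. By \eqref{eq:gammalow} and \eqref{eq:u} we have $\gamma\ge-o(1)u$. Thus, for large $d$, a cheap container has $u\le C_1s$ and $\gamma\le C_1s$, with $C_1$ depending only on $\lambda$. Together with \eqref{eq:u} this gives (a). It also gives
\[
c(C)\ge a\se'+\ell\gamma-\kappa(3C_1+1)\delta s .
\]
Choose $\delta$ so that $\kappa(3C_1+1)\delta\le\eps/2$.

By \eqref{eq:rough}, Lemma \ref{lem:fingerprint} and \eqref{eq:contcost}, every $I$ outside a family of measure $e^{-(1-o(1))sN}$ has $|I\setminus C|\le r$ for some cheap $C$. Assign one such container $C_I$, with its triple, to $I$. The bound on preimages in (b) follows from \eqref{eq:contcost}.

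We discard two more families, using $\eta=s^{1/3}$ and the fact that cheap containers have size $N+O(sN)$. First, discard $I$ if $M(I\cap C_I)$ differs from $qM(C_I)$ by more than $\eta N$, or if this happens for some $M_i$. By \eqref{eq:inside} and Hoeffding's inequality, these sets have total measure at most $e^{O(sN)-\eta^2N}$. Second, discard $I$ if $|I\setminus(C\cap C')|\le2r+1$ for some cheap $C,C'$ with $|C\cap C'|\le(1-\eta)N$. By \eqref{eq:inside}, these sets have total measure at most $e^{o(sN)-\ell\eta N}$.

Both bounds are below $e^{-2sN}$, so the remaining family $\cT$ satisfies (b) and (c). If $I,I'\in\cT$ differ in one vertex, then $|I\setminus(C_I\cap C_{I'})|\le2r+1$. Hence $|C_I\cap C_{I'}|>(1-\eta)N$ and $|C_I\triangle C_{I'}|=o(N)$, which gives (d).
\end{proof}

\section{Trading edges against vertices}\label{sec:iso}

Put $m=d-1$. Deleting the last coordinate identifies each of $\Ev$ and $\Od$ with $\{0,1\}^m$. An even and an odd vertex are then adjacent exactly when the corresponding strings are at distance at most one. We use this standard identification from now on, and $\nu$ becomes the uniform probability measure on $\{0,1\}^m$. Expectations in this section are with respect to $\nu$.

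\subsection{Compressions}

We use two classical kinds of reflection of $\{0,1\}^m$. The first flips a coordinate $i$, and its \emph{upper side} is $\{x_i=1\}$. The second swaps coordinates $i<j$, and its upper side is $\{x_i=1,x_j=0\}$. To \emph{compress a set upward} along a reflection, consider each two-point orbit that contains exactly one point of the set, and move that point to the upper side. Downward compression moves it to the other side. Both operations preserve sizes and inclusions. Applying this to the intersection of two sets shows that they do not increase symmetric differences.

Compressing $A$ upward and $B$ downward along a reflection $\pi$ does not increase $\se(A,B)$. Indeed, the contribution of a pair of orbits can change only if both have two points, the first contains exactly one point of $A$, and the second exactly one point of $B$. After compression these two points are on opposite sides. This can only increase their distance, since $\dist(x,y)\le\dist(x,\pi y)$ for $x,y$ on the same side.

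An upward compression that changes $A$ increases the integer $\sum_{x\in A}\sum_i(m+1-i)x_i$, which is at most $Nm^2$. Run through all the reflections in a fixed order $Nm^2+1$ times, and call the result $A^*$. This set is unchanged by every upward compression. That is, membership in $A^*$ is preserved by changing a $0$ to a $1$, and by moving a $1$ to an earlier position that holds a $0$.

Define $g_A(z)$ as the density of $A^*$ in the subcube whose first $K$ coordinates equal $z$. The same sequence of compressions is used for every set. Hence $\bar g_A=\nu(A)$ and $\|g_A-g_{\tilde A}\|_1\le\nu(A\triangle\tilde A)$.

\subsection{Proof of the inequality}

We will use Talagrand's inequality \cite{Tal}. Let $X$ have density $t$ in a cube of any dimension. Let $h_X(x)$ count the neighbors of $x$ outside $X$ if $x\in X$, and set $h_X(x)=0$ otherwise. Then, for an absolute constant $c>0$,
\begin{equation}\label{eq:tal}
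\E\sqrt{h_X}\ge c\,t(1-t).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
Put $A'=A\setminus W$ and $B'=B\setminus W$. Apply the above sequence upward to $A,A'$ and downward to $B,B'$, keeping the same names for the resulting sets. Then $A=A^*$, $A'\subseteq A$ and $B'\subseteq B$. The value of $\gamma$ is unchanged, and
\[
\nu(A\setminus A')+\nu(B\setminus B')\le L/\sqrt d,\qquad\se(A,B)\le\delta\sqrt d,\qquad\se(A',B')\le\se' .
\]
We may assume $\delta\ge1/d$. Let $k_0=\lceil\sqrt\delta\,d\rceil$, so that $K<\sqrt d\le k_0=o(d)$. Write $x^j$ for $x$ with its $j$th coordinate flipped. We will twice use the bound $\P[\Bin(k,\frac12)<k/3]\le e^{-k/18}$.

\smallskip\noindent\emph{Step 1: directions after $k_0$.}
Let $A^+$ consist of $A$ and its neighbors in directions larger than $k_0$. If $y\in A^+$, $j\le k_0$ and $y_j=0$, then $y^j\in A$. This is clear if $y\in A$. Otherwise $y$ arises from a point of $A$ by deleting a $1$ in a position after $k_0$, and moving that $1$ to position $j$ gives $y^j$. So a point of $A^+\cap B$ has at least as many neighbors in $A$ as it has zeros among its first $k_0$ coordinates. Consequently
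\begin{equation}\label{eq:overlap}
\nu(A^+\cap B)\le\frac{3\delta\sqrt d}{k_0}+e^{-k_0/18}=o(d^{-1/2}),
\end{equation}
and therefore $\nu(A^+\setminus A)\le\gamma+o(d^{-1/2})$. Let $g^+$ be the conditional density of $A$ given the first $k_0$ coordinates. Apply the vertex-isoperimetric inequality, in the form of Lemma \ref{lem:U}(d), inside each subcube where these coordinates are fixed. Averaging gives
\begin{equation}\label{eq:gplus}
2\,\E U(g^+)\le\sqrt d\,\nu(A^+\setminus A)+o(1)\le\sqrt d\,\gamma+o(1).
\end{equation}

\smallskip\noindent\emph{Step 2: the first $K$ directions.}
Let $\beta_j=\nu\{x\in A:x^j\notin A\}$. For such an $x$, either $(x,x^j)\in A'\times B'$, or $x\in A\setminus A'$, or $x^j\notin A\cup B'$. The complement of $A\cup B'$ has measure at most $\gamma+\nu(A\cap B)+\nu(B\setminus B')$. By \eqref{eq:overlap}, for large $d$ and every $k\le m$,
\begin{equation}\label{eq:beta}
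\sum_{j\le k}\beta_j\le\se'+\frac{3Lk}{\sqrt d}.
\end{equation}
Since $\cE(g_A)\le\sum_{j\le K}\beta_j$, the first conclusion follows.

\smallskip\noindent\emph{Step 3: the intermediate directions.}
For $x\in A$, let $\tau(x)$ be the largest $j$ with $x^j\notin A$. Set $\tau(x)=0$ if there is no such $j$ or if $x\notin A$. Suppose that $\tau(x)>0$, so that $x_{\tau(x)}=1$. If $j<\tau(x)$ and $x_j=1$, then $x^j\notin A$, because $x^{\tau(x)}$ arises from $x^j$ by moving a $1$ to an earlier position. Thus a point with $\tau(x)\ge k$ contributes to $\beta_j$ for every $j\le k$ with $x_j=1$. By \eqref{eq:beta},
\[
\nu\{\tau\ge k\}\le\frac3k\sum_{j\le k}\beta_j+e^{-k/18}=O\Big(\frac1k+\frac1{\sqrt d}\Big).
\]
For $x\in A$, let $\tilde h(x)$ count the directions $j\in(K,k_0]$ with $x^j\notin A$, and set $\tilde h=0$ off $A$. Then $\tilde h\le\min\{\tau,k_0\}\mathbf 1_{\{\tau>K\}}$, so
\[
\E\sqrt{\tilde h}\le\sqrt K\,\nu\{\tau\ge K\}+\sum_{K<k\le k_0}\frac{\nu\{\tau\ge k\}}{\sqrt k}=O\Big(\frac1{\sqrt K}+\sqrt{\frac{k_0}d}\Big)=o(1).
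\]
Apply \eqref{eq:tal} in each subcube where only the coordinates in $(K,k_0]$ vary. The variance of $\mathbf 1_A$ in such a subcube is $o(1)$ on average. By Jensen's inequality, this average bounds $\E(g^+-g_A)^2$. Lemma \ref{lem:U}(a) now gives $\cV(g_A)=\E U(g^+)+o(1)$, and \eqref{eq:gplus} gives the second conclusion.
\end{proof}

\section{The variational problem}\label{sec:var}

List $\{0,1\}^K$ lexicographically as $1,\dots,n$, and let $v_i$ be the indicator of $\{1,\dots,i\}$ for $0\le i\le n$. The edges in direction $k$ contribute $2^{1-k}\dist(2^{k-1}i/n,\mathbb Z)$ to $\cE(v_i)$. Hence $\cE(v_i)=T(i/n)$. The edge-isoperimetric theorem \cite{Har64,Hart} says that $v_i$ minimizes $\cE$ among indicators of sets of size $i$.

Let $g^\downarrow$ be the nonincreasing rearrangement of $g$. Applying this theorem to level sets gives $\cE(g^\downarrow)\le\cE(g)$. Rearrangement preserves $\bar g$ and $\cV(g)$, and does not increase $L^1$ distances. The nonincreasing profiles form a simplex $\Sigma$ with vertices $v_0,\dots,v_n$. On $\Sigma$ the functional $\cE$ is linear, so $\cF_{a,b}$ is concave. On the edges of $\Sigma$,
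\begin{equation}\label{eq:edge}
\cF_{a,b}\big((1-\theta)v_i+\theta v_j\big)=F_{a,b}(i/n,j/n,\theta),\qquad i\le j .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:var}]
(a) Replace $g$ by the convex combination $g'$ of $g$ with $0$ or $1$ that has mean $\alpha$. Then $\cE(g')\le\cE(g)$ and $\|g'-g\|_1=|\alpha-\bar g|$. By Lemma \ref{lem:U}(a), it suffices to show that $\cF_{a,b}(g')\ge J_{a,b}(\alpha)$, and we may assume $g'\in\Sigma$. A continuous concave function on the polytope $\{f\in\Sigma:\bar f=\alpha\}$ is minimized at a vertex. These vertices lie on edges of $\Sigma$, so \eqref{eq:edge} applies.

(b) We may assume that all $g_j$ lie in $\Sigma$. Join them by line segments. By Lemma \ref{lem:U}(a), $\cF_{a,b}\le\max_j\cF_{a,b}(g_j)+bU(\eta)$ along the resulting path. So it suffices to show that every path in $\Sigma$ from $v_0$ to $v_n$ meets the compact convex set
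\[
\cK=\{f\in\Sigma:\cF_{a,b}(f)\ge\Gamma(a,b)\}.
\]
Call $v_i$ \emph{low} if $i/n\le1/3$, and \emph{high} otherwise. By \eqref{eq:edge} and Lemma \ref{lem:jump}, every edge from a low vertex to a high vertex meets $\cK$.

Call an affine function \emph{admissible} if it is nonnegative on $\cK$. No admissible function is negative at both a low and a high vertex. Let $O_{\rm low}$ be the set of $f\in\Sigma$ for which some admissible function is negative at $f$ and at a low vertex. Define $O_{\rm high}$ similarly. These sets are relatively open. Every point outside $\cK$ is strictly separated from $\cK$ by an affine function, and an affine function that is negative somewhere on $\Sigma$ is negative at a vertex. So the two sets cover $\Sigma\setminus\cK$, with $v_0\in O_{\rm low}$ and $v_n\in O_{\rm high}$.

They are also disjoint. Suppose that $f$ lies in both, with witnesses $L_0$ and $L_1$. For $t\in[0,1]$, the function $L_t=(1-t)L_0+tL_1$ is admissible and negative at $f$, hence negative at a vertex. The values of $t$ for which it is negative at a low vertex form an open set containing $0$. Those for which it is negative at a high vertex form an open set containing $1$. These two sets are disjoint and cover $[0,1]$, which is impossible. Thus $v_0$ and $v_n$ lie in different components of $\Sigma\setminus\cK$.

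(c) The Poincar\'e inequality on $Q_K$ gives $\Var(g)\le\frac1{2n}\sum_{zz'}(g(z)-g(z'))^2\le\frac12\cE(g)$. Lemma \ref{lem:U}(b) gives $\sqrt{2\pi}\,\cV(g)\ge4\E[g(1-g)]$. The first claim follows because $\Var(g)+\E[g(1-g)]=\bar g(1-\bar g)$. Apply it to the profiles in \eqref{eq:edge} and let $K\to\infty$. By continuity of $F_{a,b}$, we get $J_{a,b}(1/2)\ge\min\{a/2,b/\sqrt{2\pi}\}$. The choices $x=y=\alpha$ and $(x,y,\theta)=(0,1,\alpha)$ give
\begin{equation}\label{eq:Jup}
J_{a,b}\le\min\{aT,\ bU\},
\end{equation}
and hence equality.

(d) The bound on $J_{a,b}$ follows from \eqref{eq:Jup} and $\max T=2/3$. The statements about $\Gamma$ are checked in Appendix \ref{app:T}.

Suppose that $b/a\to\infty$, and take a convergent sequence of values $\alpha$ and of optimal triples. By \eqref{eq:Jup}, the limit has $(y-x)U(\theta)=0$. So $x=y$ or $\theta\in\{0,1\}$, and in both cases $(1-\theta)T(x)+\theta T(y)=T(\alpha)$. By compactness, $J_{a,b}/a\to T$ uniformly. If instead $a/b\to\infty$, the limit has $(1-\theta)T(x)+\theta T(y)=0$. Since $T$ vanishes only at $0$ and $1$, either $\alpha\in\{0,1\}$ or $(x,y,\theta)=(0,1,\alpha)$. Thus $J_{a,b}/b\to U$ uniformly. These two limits and \eqref{eq:Jup} give the statements involving $\eps_\Lambda$.
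\end{proof}

\section{Moving an interface across the hypercube}\label{sec:construct}

\subsection{Staircases}

Write a point of $\{0,1\}^m$ as $(z,w)$, where $z\in\{1,\dots,n\}$ encodes the first $K$ coordinates, $w\in\{0,1\}^{m'}$ and $m'=m-K$. Call an edge of $Q_d$ \emph{special} if it changes $z$. A function $\sh:\{1,\dots,n\}\to\{-1,\dots,m'+1\}$ defines
\[
A_\sh=\{(z,w):|w|<\sh(z)\}\subseteq\Ev,\qquad B_\sh=\{(z,w):|w|>\sh(z)\}\subseteq\Od .
\]
All edges between these two sets are special. Put $\cost(\sh)=a\,\se(A_\sh,B_\sh)+\ell\,\gamma(A_\sh,B_\sh)$.

For $0\le i\le j\le n$ and $-1\le l\le m'$, a \emph{staircase of type $(i,j,l)$} is a nonincreasing $\sh$ that equals $m'+1$ for $z\le i$, equals $-1$ for $z>j$, and takes values in $\{l,l+1\}$ in between. Let $\theta_l=\P[\Bin(m',\frac12)\le l]$ and $g=(1-\theta_l)v_i+\theta_lv_j$.

An edge $zz'$ of $Q_K$ with $z<z'$ gives one edge between $A_\sh$ and $B_\sh$ for each $w$ with $\sh(z')<|w|<\sh(z)$. The fraction of such $w$ is at most $g(z)-g(z')$. So $\se(A_\sh,B_\sh)\le\cE(g)$. Next, Lemma \ref{lem:U}(c) gives $0\le\ell\gamma(A_\sh,B_\sh)=b\frac{j-i}n(U(\theta_l)+o(1))$. Therefore
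\begin{equation}\label{eq:stair}
\cost(\sh)\le F_{a,b}\Big(\frac in,\frac jn,\theta_l\Big)+\frac{j-i}n\,o(b).
\end{equation}
Also $\nu(A_\sh)=\bar g+O(d^{-1/2})$ and $\nu(B_\sh)=1-\bar g+O(d^{-1/2})$.

Let $e_G(\sh)$ be the number of edges of $G$ between $A_\sh$ and $B_\sh$. There are $d^{O(1)}$ staircases. By Chebyshev's inequality, with high probability all of them satisfy
\begin{equation}\label{eq:eG}
e_G(\sh)\le pN\se(A_\sh,B_\sh)+N/d .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Fix $\Lambda\ge2$ with $\eps_\Lambda\le\eps/2$. If $b\le\Lambda a$, take an optimal triple $(x,y,\theta)$ for $J_{a,b}(\alpha)$. Otherwise take $x=y=\alpha$. Round $x$ and $y$ down to multiples of $1/n$, and replace $\theta$ by a value $\theta_l$ within $O(d^{-1/2})$ of it. The first $K$ terms of $T$ are $1$-Lipschitz and the rest sum to at most $1/n$, so rounding changes $T$ by at most $(K+1)/n=o(s)$. By \eqref{eq:stair} and Proposition \ref{prop:var}(d), we obtain a staircase with
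\[
\cost(\sh)\le J_{a,b}(\alpha)+\eps s/2+o(s),\qquad qM(A_\sh\cup B_\sh)=k+O(N/\sqrt d).
\]

Let $X$ contain each vertex of $C=A_\sh\cup B_\sh$ independently with probability $q$. By Harris's inequality, $X$ is independent in $G$ with probability at least $(1-q^2)^{e_G(\sh)}=e^{-\kappa e_G(\sh)}$. This event depends only on the non-isolated vertices of $G[C]$. By \eqref{eq:eG} there are $O(sN)=O(N/\sqrt d)$ of these. Condition on their states.

One side of $C$ has at least $N/3$ isolated vertices. Require the number of selected isolated vertices on the other side to equal its mode, which has probability at least $1/(N+1)$. The condition $M(X)=k$ then asks a binomial variable with between $N/3$ and $N$ trials to take a given value within $O(N/\sqrt d)$ of its mean. By Stirling's formula, this has probability at least $e^{-O(N/d)}$. Using \eqref{eq:eG} and the upper bound on $Z$,
\[
\mu[M=k]\ge Z^{-1}(1+\lambda)^{|C|}e^{-\kappa e_G(\sh)-O(N/d)}\ge e^{-N\cost(\sh)-O(N/d)}.
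\]
Since $1/d=o(s)$, this proves the proposition.
\end{proof}

\subsection{The relaxation time}

We use a randomized form of the canonical path method \cite{JS}. Paths that overwrite a configuration in a fixed order underlie the cut-width bound of \cite{BKMP}. To obtain the sharp constant, we overwrite with a pure phase and repair each conflicting edge at random.

\begin{proof}[Proof of Proposition \ref{prop:paths}]
Write $\Gamma=\Gamma(a,b)$. We first choose staircases $\sh_0\equiv-1,\sh_1,\dots,\sh_{t_*}\equiv m'+1$, with $t_*=d^{O(1)}$ and consecutive ones differing at a single $z$. A \emph{sweep from $i$ to $j$} runs through the staircases of type $(i,j,l)$ for $l=-1,\dots,m'$, raising one value by one at each step. According to which term attains the minimum defining $\Gamma$, we use:
\begin{enumerate}[(1)]
\item the staircases with $i=j=0,1,\dots,n$;
\item a sweep from $0$ to $n/2$, followed by a sweep from $n/2$ to $n$;
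\item a sweep from $0$ to $n$.
\end{enumerate}
By Appendix \ref{app:T}, the three terms of $\Gamma$ bound $F_{a,b}$ along the respective routes. Also $a=O(s)$ in cases (1) and (2), and $b=O(s)$ in cases (2) and (3). So \eqref{eq:stair} gives $\cost(\sh_t)\le\Gamma+o(s)$ for all $t$.

In cases (1) and (2), let $\cM$ be the set of special edges of $G$ that meet no other special edge of $G$. Let $X$ be the set of odd endpoints of the remaining special edges of $G$. Then $\E|X|\le2K^2p^2N=o(sN)$, because $p=O(s)$. So $|X|=o(sN)$ with high probability. In case (3) there are no edges between $A_{\sh_t}$ and $B_{\sh_t}$, and we put $\cM=X=\varnothing$. Set
\[
A_t=A_{\sh_t},\qquad B_t=B_{\sh_t}\setminus X,\qquad R_t=A_t\cup(\Od\setminus B_t).
\]
Every edge of $G$ between $A_t$ and $B_t$ lies in the matching $\cM$.

Let $G^-$ be $G$ without its special edges. It consists of $n$ independent percolated cubes of dimension $d-K$. Lemma \ref{lem:annealed} in that dimension gives $Z(G^-)\le(1+\lambda)^Ne^{2N/d}$ with high probability. The union of an independent set of $G[R_t]$ and any subset of $B_t$ is independent in $G^-$. Hence
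\begin{equation}\label{eq:ZR}
Z(G[R_t])\le(1+\lambda)^{N-|B_t|}e^{2N/d}.
\end{equation}
From now on fix $G$ satisfying these bounds and \eqref{eq:eG}.

Let $\sigma\sim\mu$. Independently, let $\sigma'$ contain each even vertex with probability $q$. Define
\[
\xi_t=(\sigma\setminus R_t)\cup(\sigma'\cap A_t).
\]
For every vertex set $\xi$,
\begin{equation}\label{eq:xi}
\P[\xi_t=\xi]\le\frac{\lambda^{|\xi|}}{Z}\cdot\frac{Z(G[R_t])}{(1+\lambda)^{|A_t|}} .
\end{equation}
Any edge of $G$ inside $\xi_t$ joins $A_t$ to $B_t$, and so lies in $\cM$. For each $xy\in\cM$, independently choose one of $\varnothing,\{x\},\{y\}$ with probabilities proportional to $1,\lambda,\lambda$. The same choice is used for all $t$. Whenever $\xi_t$ contains both $x$ and $y$, replace them by the chosen set. This produces an independent set $\zeta_t$.

Fix a possible outcome $\zeta$. On each of the at most $e_G(\sh_t)$ edges between $A_t$ and $B_t$, either $\xi_t$ agrees with $\zeta$, or $\xi_t$ contains both endpoints and is repaired. In the sum of $\lambda^{|\xi|}$ times the repair probability, the second option has $\lambda^2/(1+2\lambda)$ times the weight of the first. Since $1+\lambda^2/(1+2\lambda)=e^\kappa$, the bounds \eqref{eq:xi}, \eqref{eq:ZR} and \eqref{eq:eG} yield
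\begin{equation}\label{eq:zeta}
\P[\zeta_t=\zeta]\le\mu[\zeta]\,(1+\lambda)^{N-|A_t|-|B_t|}\,e^{\kappa e_G(\sh_t)+2N/d}\le\mu[\zeta]\,e^{N(\Gamma+o(s))}.
\end{equation}

Set $\zeta_{-1}=\sigma$, which also obeys the final bound in \eqref{eq:zeta}. Note that $\zeta_0=\sigma\setminus X$ and $\zeta_{t_*}=\sigma'$. The sets $\zeta_t$ and $\zeta_{t+1}$ agree outside a set $D_t$ of size $o(sN)$ that depends only on $G$. For $t=-1$ this is $X$. Otherwise it is the subcube on which $\sh_t$ changes, together with its partners in $\cM$, and it has at most $4N/n$ vertices.

Pass from $\zeta_t$ to $\zeta_{t+1}$ in exactly $2N$ steps: delete the vertices of $\zeta_t\setminus\zeta_{t+1}$, add those of $\zeta_{t+1}\setminus\zeta_t$, and then stay put. All intermediate sets are independent and agree with $\zeta_t$ outside $D_t$. Their laws therefore obey \eqref{eq:zeta} with an extra factor $(2\max\{\lambda,1/\lambda\})^{|D_t|}=e^{o(sN)}$.

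We have built a random path from $\sigma$ to $\sigma'$ of deterministic length $\mathsf L=Nd^{O(1)}$. Since $\sigma$ and $\sigma'$ are independent, Cauchy--Schwarz gives, for every function $f$,
\[
\Var_\mu(f)\le\E\big(f(\sigma)-f(\sigma')\big)^2\le\mathsf L^2e^{N(\Gamma+o(s))}\sum_{|\zeta\triangle\zeta'|=1}\mu[\zeta]\big(f(\zeta)-f(\zeta')\big)^2 .
\]
The sum runs over pairs of independent sets, and each such transition has probability at least $\min\{q,1-q\}/(2N)$. The sum is thus at most $O(N)$ times the Dirichlet form of $f$. Hence $\trel\le e^{N(\Gamma+o(s))}$.
\end{proof}

\section{The shape of a balanced independent set}\label{sec:shape}

We use the Fourier expansion on $\{0,1\}^m$ and the theorem of Friedgut, Kalai and Naor \cite{FKN}. It says that a Boolean function $f$ with $\sum_{|S|\ge2}\hat f(S)^2\le\delta$ differs on an $O(\delta)$ fraction of the cube from a function of at most one coordinate.

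Let $P_t$ multiply $\hat f(S)$ by $e^{-t|S|}$. For $f$ with values in $[0,1]$, we have the standard pointwise bound
\begin{equation}\label{eq:grad}
\sum_{j\le m}\big(P_tf(x)-P_tf(x^j)\big)^2\le\frac1{e^{2t}-1}\le\frac1{2t}.
\end{equation}
Indeed, $P_tf(x)$ is the mean of $f$ under a product measure. The covariance of $f$ with the $j$th standardized coordinate under this measure is $\pm\frac12\sqrt{e^{2t}-1}\,(P_tf(x)-P_tf(x^j))$. Bessel's inequality and $\Var f\le1/4$ give \eqref{eq:grad}.

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Fix a small $\eps>0$. In this proof, the constants in $O(\eps)$ and $O(\sqrt\eps)$ do not depend on $\eps$. Apply Theorem \ref{thm:ldp} and Proposition \ref{prop:containers}(b). With probability tending to one, the conditioned sample $I$ lies in $\cT$ and its triple $(A,B,W)$ satisfies $a\se'+\ell\gamma\le J_{a,b}(1/2)+2\eps s$. By \eqref{eq:mean}, $\nu(A)=1/2+o(1)$. Put $y=\gamma\sqrt{\pi d/2}$. Using Propositions \ref{prop:iso} and \ref{prop:var}(c), we have
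\begin{equation}\label{eq:twoineq}
\frac a2\cdot2\se'+\frac b{\sqrt{2\pi}}\cdot y\le\min\Big\{\frac a2,\frac b{\sqrt{2\pi}}\Big\}+2\eps s,\qquad2\se'+y\ge1-o(1).
\end{equation}

Since $\se=o(ds)$, at least two directions each carry only $o(sN)$ edges between $A$ and $B$. Delete either of these coordinates to identify the two sides with $\{0,1\}^m$. Then $\nu(A\cap B)=o(s)$, and the complement $Y$ of $A\cup B$ has measure $\gamma+o(s)$. So $B$ is within $o(N)$ points of the complement of $A$. For any given $i$ we can choose the deleted coordinate to differ from $i$. Proposition \ref{prop:containers}(c) then gives
\begin{equation}\label{eq:ci}
\frac{M_i(I)}{qN}=2c_i+o(1),\qquad c_i=\frac1N\sum_{x\in A}(-1)^{x_i}.
\end{equation}
Each boundary edge of $A$ in $Q_m$ is of one of three kinds. It is counted by $\se'$, or it is an edge between $A$ and $B$ that meets $W$, or it meets $Y$.

Suppose that $\liminf a/b>\sqrt{2/\pi}$. Eliminating $y$ from \eqref{eq:twoineq} gives $(a-b\sqrt{2/\pi})\se'\le3\eps b$, so $\se'=O(\eps)$. Now $N|c_i|$ is at most the number of boundary edges of $A$ in direction $i$. Hence $|c_i|\le\se'+\nu(W)+\nu(Y)=O(\eps)$ for every $i$. By \eqref{eq:ci}, this case is proved.

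Suppose next that $\limsup a/b<\sqrt{2/\pi}$, so that $s=a$. Eliminating $\se'$ from \eqref{eq:twoineq} gives $(b/\sqrt{2\pi}-a/2)y\le3\eps a$. Hence $\sqrt d\,\nu(Y)=O(\eps)$. Since $\gamma\ge-o(s)$, we also have $\se'\le1/2+3\eps$. Let $f=\mathbf 1_A$, and let $\psi=o(d)$ bound the degrees in $Q_d[A\cup B]$. Then
\begin{align*}
\sum_S|S|e^{-t|S|}\hat f(S)^2&=\frac1{2N}\sum_{xx'\in E(Q_m)}\big(f(x)-f(x')\big)\big(P_tf(x)-P_tf(x')\big)\\
&\le\frac{\se'}2+\frac{\sqrt\psi\,\nu(W)+\sqrt d\,\nu(Y)}{2\sqrt{2t}}.
\end{align*}
Here each edge of the first kind contributes at most one. For the other two kinds we used Cauchy--Schwarz and \eqref{eq:grad} at each point of $W$ and of $Y$. Note that $\sqrt\psi\,\nu(W)=o(1)$. Averaging over $t\in(0,\eps)$ gives
\[
\sum_S\frac{1-e^{-\eps|S|}}{\eps}\,\hat f(S)^2\le\frac14+O(\sqrt\eps).
\]
The multiplier is at least $1-\eps$ when $|S|=1$, and at least $2(1-\eps)$ when $|S|\ge2$. Since $\sum_{S\ne\varnothing}\hat f(S)^2=1/4-o(1)$, we conclude that $\sum_{|S|\ge2}\hat f(S)^2=O(\sqrt\eps)$. The Friedgut--Kalai--Naor theorem and $\nu(A)=1/2+o(1)$ give an $i$ with $|c_i|\ge1/2-O(\sqrt\eps)$. Every $|c_i|$ is at most $\nu(A)$. So \eqref{eq:ci} finishes the proof on letting $\eps\to0$.
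\end{proof}

\appendix

\section{The Gaussian isoperimetric profile}

\begin{lemma}\label{lem:U}
\begin{enumerate}[(a)]
\item $U$ is concave, and $|\E U(X)-\E U(X')|\le U(\E|X-X'|)$ for random variables $X,X'\in[0,1]$.
\item $\sqrt{2\pi}\,U(t)\ge4t(1-t)$ for $t\in[0,1]$.
\item As $k\to\infty$, $\sqrt k\,\P[\Bin(k,\frac12)=j]=2U(\P[\Bin(k,\frac12)\le j])+o(1)$, uniformly in $j\in\mathbb Z$.
\item If $X\subseteq\{0,1\}^k$ has density $t$, then its outer vertex boundary has density at least $(2U(t)-o(1))/\sqrt k$, uniformly in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $U''=-1/U$, so $U$ is concave. As $U(0)=0$, it is subadditive. With the symmetry $U(t)=U(1-t)$, this gives $|U(t)-U(t')|\le U(|t-t'|)$. Jensen's inequality then gives (a).

For (b), let $f(t)=\sqrt{2\pi}\,U(t)-4t(1-t)$. Then $f(0)=f(\frac12)=f'(\frac12)=0$. The function $f''$ increases on $(0,\frac12]$, with $f''(\frac12)=8-2\pi>0$. So $f$ is first concave and then convex on $[0,\frac12]$. It is nonnegative on the convex part, hence also on the concave part. Symmetry covers $[\frac12,1]$.

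Part (c) follows from the local and the ordinary central limit theorems and the uniform continuity of $U$.

For (d), we may assume that $X$ is nonempty. By Harper's theorem \cite{Har66}, the boundary is minimized by a set consisting of all strings of weight less than some $j\ge1$ and a fraction $u$ of those of weight $j$. Its boundary contains a fraction $1-u$ of level $j$. By double counting edges, it also contains at least a fraction $u$ of level $j+1$. Now apply (c), noting that each level has density $O(k^{-1/2})$.
\end{proof}

\section{Calculations with the Takagi function}\label{app:T}

The first two terms of $T$ sum to at most $1/2$, with equality on $[\frac14,\frac34]$. This gives
\begin{equation}\label{eq:self}
T\Big(\frac{1+x}4\Big)=\frac12+\frac{T(x)}4\quad(0\le x\le1),\qquad\max T=T\Big(\frac13\Big)=\frac23 .
\end{equation}
We also use the symmetry $T(x)=T(1-x)$ and the bounds
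\begin{gather*}
T(x)\ge\min\{3x,\tfrac14+x\}\ \text{ on }[0,\tfrac14],\qquad T(x)\ge\tfrac12\ \text{ on }[\tfrac14,\tfrac34],\\
T(x)\ge2x\ \text{ on }[0,\tfrac13],\qquad T(x)\ge1-x\ \text{ on }[\tfrac13,1].
\end{gather*}
The first two bounds follow from the first three terms of the series, and so do the last two outside $[\frac14,\frac12]$. By \eqref{eq:self}, the substitution $x\mapsto(1+x)/4$ divides both $T(x)-2x$ and $T(x)-(1-x)$ by four. Hence neither difference can have a negative minimum on its interval.

Let $P(x,y)=\max_\theta F_{a,b}(x,y,\theta)$. For $x<y$, differentiation shows that the maximum is attained at
\begin{equation}\label{eq:opt}
\theta=\Phi(z),\qquad z=\frac{a(T(y)-T(x))}{b(y-x)} .
\end{equation}
The three terms of $\Gamma(a,b)$ are therefore $a\max T$, $P(0,\frac12)=P(\frac12,1)$, and $P(0,1)$. In particular, each is nondecreasing in $a$ and in $b$. Taking $\theta=1$ and $\theta=\frac12$ gives $P(0,\frac12)\ge\max\{a/2,\ b/(2\sqrt{2\pi})\}$. It follows that $s/3\le\Gamma\le2s/3$, and that $\Gamma=b/\sqrt{2\pi}$ when $a\ge2b$. At $b=1.9a$ the second and third terms are $0.680\ldots a$ and $0.757\ldots a$, so $\Gamma=2a/3$ when $b\ge1.9a$. This proves the claims about $\Gamma$ in Proposition \ref{prop:var}(d).

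\begin{lemma}\label{lem:jump}
If $0\le x\le\frac13\le y\le1$, then $P(x,y)\ge\Gamma(a,b)$.
\end{lemma}

\begin{proof}
By scaling we may take $a=1$, and by monotonicity we may assume $b\le1.9$. Put $\beta=b/\sqrt{2\pi}<1$. If $\beta\le\frac12$, the choice $\theta=\frac12$ gives
\[
P(x,y)\ge\tfrac12(x+1-y)+\beta(y-x)\ge\beta .
\]
So assume $\sqrt{\pi/2}<b\le1.9$. Put $\theta_*=\Phi(1/b)$ and $u_*=b\varphi(1/b)$. As $b$ increases, $\theta_*$ decreases and $u_*$ increases. The ratio $(1-\theta_*)/u_*=\int_0^\infty e^{-t-b^2t^2/2}\,dt$ also decreases. At $b=1.9$ we have $\theta_*=0.7006\ldots$ and $u_*=0.6599\ldots$. Hence, throughout our range,
\[
u_*\le\theta_*\qquad\text{and}\qquad u_*\le3(1-\theta_*).
\]
Let $P_*$ be the infimum of $P(x,y)$ over $x\le\frac13\le y$. There are five cases.
\begin{enumerate}[(1)]
\item If $x\ge\frac14$ and $y\le\frac12$, then \eqref{eq:self} gives $P(x,y)=\frac12+\frac14P(4x-1,4y-1)\ge\frac12+\frac14P_*$.
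\item If $x\le\frac18$ and $y\le\frac12$, then the choice $\theta=\theta_*$ gives
\[
P(x,y)\ge3(1-\theta_*)x+\theta_*(1-y)+u_*(y-x)\ge\tfrac12(\theta_*+u_*)=P(0,\tfrac12).
\]
\item Suppose that $\frac18\le x\le\frac14$ and $y\le\frac12$. Since $T(y)\ge T(\frac14)$, the maximizer \eqref{eq:opt} for $P(\frac14,y)$ has $z\ge0$. For this $z$ we have $1-\Phi(z)\le\sqrt{\pi/2}\,\varphi(z)\le b\varphi(z)$. Use the same $z$ for $P(x,y)$, together with $T(x)\ge T(\frac14)-(\frac14-x)$. This gives $P(x,y)\ge P(\frac14,y)$, and case (1) applies.
\item If $\frac12\le y\le\frac34$, then $T(y)\ge T(\frac12)$. So $P(x,y)\ge P(x,\frac12)$, and one of the previous cases applies.
\item If $y\ge\frac34$, then $T(y)\ge2(1-y)$. The choice $\theta=\frac12$ gives $P(x,y)\ge x+1-y+\beta(y-x)\ge\beta$.
\end{enumerate}
Thus $P_*\ge\min\{\frac12+\frac14P_*,\ P(0,\frac12),\ \beta\}$. If the first entry is the smallest, then $P_*\ge\frac23$. In every case $P_*\ge\Gamma(1,b)$.
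\end{proof}

\end{document}
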